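# Two Texture-Zeros from the Minimal Scotogenic Model with Weakly Broken Flavor Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the two-zero textures $A_1$ and $A_2$ arise in the smallest possible scotogenic model with a gauged flavor symmetry. It contains three right-handed singlets, one inert doublet and one Higgs singlet. It is renormalizable and has no Majoron. Let $\epsilon$ measure the breaking of $U(1)_{L_e-L_\tau}$ in the singlet mass matrix. For $\epsilon\le0.049$, every parameter point that fits the neutrino data has $M_{e\mu}=\mathcal O(\epsilon^2)$ and $M_{ee}=\mathcal O(\epsilon^4)$, which is texture $A_1$. At one loop we prove explicit bounds for arbitrary masses and Yukawa couplings, and a selection rule preserves these powers to all loop orders. Conversely, every viable $A_1$ matrix can be fitted. The oscillation data and the dark masses then fix the ratio of the $\tau$ and $\mu$ widths of the charged scalar through one quadratic equation. The group $U(1)_{L_e-L_\mu}$ gives $A_2$ in the same way.

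## I. Introduction

In the scotogenic model [1], the particles that make up dark matter (DM) also generate neutrino masses at one loop. Its flavor structure is unconstrained unless a symmetry is added.

A predictive option is a neutrino mass matrix with two vanishing entries [2,3]. Once CMB and baryon acoustic oscillation (BAO) data are included, only two such textures survive [4]. They are $A_1$, with $M_{ee}=M_{e\mu}=0$, and $A_2$, with $M_{ee}=M_{e\tau}=0$.

Flavor dependent $U(1)$ gauge symmetries produce related patterns in the tree-level seesaw [5]. There the minimal $L_e-L_\mu$ and $L_e-L_\tau$ models are excluded [6], and the predictions of the minimal $L_\mu-L_\tau$ model can receive sizable loop corrections [7]. Non-invertible selection rules have also been used, for two zeros [8] and for one zero in a scotogenic model [9].

Among gauged scotogenic models, Ref. [10] obtained texture $C$ from $L_\mu-L_\tau$, and Ref. [11] obtained several textures from $B-2L_\alpha-L_\beta$. Han and Wang [12] derived $A_1$ and $A_2$ from the latter group and related the Yukawa couplings to oscillation data. Their model has two singlet fermions, two inert doublets, two Higgs singlets, a dimension-five operator and a massless Majoron. Its zeros hold when the doublets are unmixed and much heavier than the fermions. Its Yukawa ratios assume that several independent parameters are equal.

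Nomura and Okada [13] later kept the full loop function and placed the zeros in the singlet mass matrix instead. Their scans contain points with hierarchical couplings and very small $M_{ee}$, but do not establish a texture for the light neutrinos.

Here we obtain $A_1$ and $A_2$ with fewer fields than Ref. [12], for any dark spectrum, and with the corrections under control. The Lagrangian is that of Ref. [10] with the flavors permuted. What is new is that weak breaking of the flavor symmetry, combined with the data, forces the texture. Two ingredients have precedents. Grimus and Lavoura [14] showed that a weakly broken symmetry of the singlet masses can have large effects on the light neutrinos. The coupling hierarchy that we find is that of an approximate lepton number, known from low-scale seesaw models [15].

Sec. II defines the model and derives the texture and its minimality. Sec. III treats neutrino mixing, lepton flavor violation, DM and collider signals, and Sec. IV concludes. All numbers are evaluations of closed formulas; no parameter scan is used.

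## II. The Model Setup

### A. Classic scotogenic model

The singlets $N_{Ri}$ and the doublet $\eta$ are odd under an exact $Z_2$, and

$$-\mathcal L\supset h_{\alpha i}\bar L_\alpha\tilde\eta N_{Ri}+\tfrac12\overline{N_R}M_NN_R^c+\tfrac12\lambda(\Phi^\dagger\eta)^2+\text{h.c.}\tag{1}$$

The neutral components of $\eta$ have masses with $m_R^2-m_I^2=\lambda v^2$, where $v=246$ GeV. We take $\lambda>0$ and write $M_N=V\hat MV^T$ with $\hat M$ diagonal. The one-loop neutrino mass matrix is [1]

$$M=hV\hat Mf(\hat M^2)V^Th^T,\qquad f(x)=\frac1{32\pi^2}\left[\frac{m_R^2}{m_R^2-x}\ln\frac{m_R^2}{x}-\frac{m_I^2}{m_I^2-x}\ln\frac{m_I^2}{x}\right].\tag{2}$$

It is diagonalized as $M=U\,\mathrm{diag}(m_1,m_2,m_3)\,U^T$.

Partial fractions give $f(x)=\langle(t+x)^{-1}\rangle$, where

$$\langle F\rangle\equiv\frac{\lambda v^2}{32\pi^2}\int_0^\infty\frac{t\,F(t)\,dt}{(t+m_R^2)(t+m_I^2)}\tag{3}$$

has a positive weight. Eq. (2) therefore takes the exact form

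$$M=hKh^T,\qquad K=\langle\mathcal K(t)\rangle,\qquad \mathcal K(t)=M_N\,(t+M_N^\dagger M_N)^{-1}.\tag{4}$$

A zero of $M_N$ is in general not a zero of $K$. For example, Ref. [12] uses $M_N=\left(\begin{smallmatrix}A&B\\B&0\end{smallmatrix}\right)$, for which

$$K_{22}=-A^*B^2\left\langle\frac1{(t+M_1^2)(t+M_2^2)}\right\rangle\neq0 .\tag{5}$$

This entry feeds $M_{ee}$. At their DM point, with $A=B$, $M_1=200$ GeV and doublet mass 640 GeV, it gives $|M_{ee}/M_{e\tau}|\simeq0.08$. Their charges also allow the quartic term $\eta_1^\dagger\eta_2S_1S_2^*$, which mixes the doublets and lifts the zero of $M_{e\mu}$.

No unbroken Abelian symmetry can cure this. For lepton charges $x_\alpha$ one has $x_e+x_\mu=(x_e+x_\tau)+(x_\mu+x_\tau)-2x_\tau$. A symmetry that allows the nonzero entries of $A_1$ thus also allows $M_{e\mu}$. We therefore look for a small parameter that controls the zeros.

### B. Two texture-zeros in the minimal scotogenic model

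We gauge $X=L_e-L_\tau$, so that $(x_e,x_\mu,x_\tau)=(1,0,-1)$. The fields are listed in Table I. Anomalies odd in $X$ cancel between the $e$ and $\tau$ families. The $U(1)_YU(1)_X^2$ anomaly vanishes in each family.

| | $L_\alpha$ | $\ell_{\alpha R}$ | $N_{R\alpha}$ | $\Phi$ | $\eta$ | $S$ |
|---|---|---|---|---|---|---|
| $SU(2)_L$ | 2 | 1 | 1 | 2 | 2 | 1 |
| $U(1)_Y$ | $-\frac12$ | $-1$ | 0 | $\frac12$ | $\frac12$ | 0 |
| $Z_2$ | $+$ | $+$ | $-$ | $+$ | $-$ | $+$ |
| $U(1)_X$ | $x_\alpha$ | $x_\alpha$ | $x_\alpha$ | 0 | 0 | 1 |

*Table I. Fields and charges. Quarks are neutral under $U(1)_X$.*

The scalar potential depends on $S$ only through $|S|^2$. When $\langle S\rangle=v_S/\sqrt2$, the phase of $S$ is absorbed by the $Z'$ and no Goldstone boson remains. The charged-lepton masses are diagonal. The most general renormalizable couplings of the singlets are

$$-\mathcal L_Y=\sum_\alpha h_\alpha\bar L_\alpha\tilde\eta N_{R\alpha}+\tfrac12M_0\overline{N_{R\mu}}N^c_{R\mu}+M_D\overline{N_{Re}}N^c_{R\tau}+y_aS^*\overline{N_{R\mu}}N^c_{R\tau}+y_bS\,\overline{N_{Re}}N^c_{R\mu}+\text{h.c.}\tag{6}$$

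We choose $M_0,M_D>0$ and set $a=y_av_S/\sqrt2$, $b=y_bv_S/\sqrt2$. Then

$$M_N=\begin{pmatrix}0&b&M_D\\b&M_0&a\\M_D&a&0\end{pmatrix},\qquad\epsilon^2\equiv\frac{|a|^2+|b|^2}{M_0M_D}.\tag{7}$$

Our assumption is that $\epsilon$ is small. This is radiatively stable, since $y_a=y_b=0$ restores an exact global flavor symmetry. At $\epsilon=0$ the singlets form a Majorana fermion $N_0$ of mass $M_0$ and a Dirac fermion $D$ of mass $M_D$.

**One-loop bounds.** Let $\epsilon^2<1/2$ and $\bar\epsilon=\epsilon/(1-2\epsilon^2)$. We claim that, for all $h_\alpha$, $M_0$, $M_D$, $m_R$ and $m_I$,

$$|M_{e\mu}M_{\mu\tau}|\le\bar\epsilon^{\,2}|M_{e\tau}M_{\mu\mu}|,\qquad
|M_{ee}M_{\mu\tau}^2|,\ |M_{\tau\tau}M_{e\mu}^2|\le\bar\epsilon^{\,4}|M_{e\tau}^2M_{\mu\mu}|.\tag{8}$$

To prove this, define the Hermitian matrix

$$\mathbb H=\begin{pmatrix}0&M_N\\M_N^\dagger&0\end{pmatrix}=\mathbb H_0+\Delta,$$

where $\Delta$ contains $a$ and $b$. Its operator norm is $\|\Delta\|=\epsilon\sqrt{M_0M_D}$. The matrix $\mathcal K(t)$ is the upper right block of $(\mathbb H-i\sqrt t)^{-1}$.

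The matrix $G=(\mathbb H_0^2+t)^{-1}$ is diagonal and commutes with $\mathbb H_0$. Its entries are $G_0=1/(t+M_0^2)$ for flavor $\mu$ and $G_D=1/(t+M_D^2)$ for flavors $e$ and $\tau$. The matrix $\Omega=(\mathbb H_0+i\sqrt t)G^{1/2}$ is unitary, and $(\mathbb H_0-i\sqrt t)^{-1}=G^{1/4}\Omega G^{1/4}$.

Since $\Delta$ only connects $\mu$ with $\{e,\tau\}$, we have $G^{1/4}\Delta G^{1/4}=(G_0G_D)^{1/4}\Delta\equiv\tilde\Delta$. Its norm obeys $q=\epsilon\sqrt{M_0M_D}\,(G_0G_D)^{1/4}\le\epsilon$. Hence the series

$$(\mathbb H-i\sqrt t)^{-1}=G^{1/4}\sum_{n\ge0}(-1)^n\,\Omega(\tilde\Delta\Omega)^n\,G^{1/4}\tag{9}$$

converges, and its $n$th term contributes at most $(G_\alpha G_\beta)^{1/4}q^n$ to $|\mathcal K_{\alpha\beta}|$.

The matrix $\Omega$ never connects $\mu$ with $\{e,\tau\}$. The $e\mu$ and $\mu\tau$ entries therefore receive only odd $n$, and the other entries only even $n$. The $n=0$ term is $M_0G_0$ for $\mu\mu$, $M_DG_D$ for $e\tau$, and zero otherwise. Summing the geometric series, with $G_0^{1/2}\le1/M_0$ and $G_D^{1/2}\le1/M_D$, gives

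$$\begin{aligned}
|\mathcal K_{e\mu}|,\ |\mathcal K_{\mu\tau}|&\le\frac{\epsilon}{1-\epsilon^2}\sqrt{M_0G_0\,M_DG_D},\\
|\mathcal K_{ee}|,\ |\mathcal K_{\tau\tau}|,\ |\mathcal K_{e\tau}-M_DG_D|&\le\frac{\epsilon^2}{1-\epsilon^2}M_DG_D,\\
|\mathcal K_{\mu\mu}-M_0G_0|&\le\frac{\epsilon^2}{1-\epsilon^2}M_0G_0 .
\end{aligned}\tag{10}$$

Now integrate with the weight (3), and put $f_0=\langle G_0\rangle$ and $f_D=\langle G_D\rangle$. The Cauchy–Schwarz inequality gives $\langle\sqrt{G_0G_D}\rangle\le\sqrt{f_0f_D}$. The last two lines of Eq. (10) show that $|K_{e\tau}|/(M_Df_D)$ and $|K_{\mu\mu}|/(M_0f_0)$ are at least $(1-2\epsilon^2)/(1-\epsilon^2)$. It follows that

$$|K_{e\mu}|,\ |K_{\mu\tau}|\le\bar\epsilon\sqrt{|K_{\mu\mu}K_{e\tau}|},\qquad|K_{ee}|,\ |K_{\tau\tau}|\le\bar\epsilon^{\,2}|K_{e\tau}|.\tag{11}$$

Finally, $M_{\alpha\beta}=h_\alpha h_\beta K_{\alpha\beta}$, and both sides of each inequality in Eq. (8) contain the same powers of the $h_\alpha$. This proves Eq. (8).

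**The data select $A_1$.** Eq. (8) makes $M_{e\mu}$ and $M_{ee}$ small unless $M_{\mu\tau}$ is itself small. We now exclude the second case. With $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$ and masses in meV, we use

$$\begin{gathered}0.27\le s_{12}^2\le0.345,\qquad0.02\le s_{13}^2\le0.025,\qquad0.4\le s_{23}^2\le0.6,\\
69\le\Delta m_{21}^2\le81,\qquad2300\le|\Delta m_{31}^2|\le2600,\qquad\textstyle\sum_im_i<120 .\end{gathered}\tag{12}$$

These intervals contain the $3\sigma$ ranges of NuFIT 6.0 for both orderings [16]. The last condition is the Planck bound [17]. The phases are arbitrary.

If the largest mass were 60 or more, the other two would exceed 30, violating the last condition. So all masses, and hence all $|M_{\alpha\beta}|$, are below 60.

Suppose that $\bar\epsilon\le0.05$, which holds for $\epsilon\le0.049$, and that $p\equiv|M_{\mu\tau}|\le8$. From $(MM^\dagger)_{\mu\tau}=\Delta m^2_{21}U_{\mu2}U_{\tau2}^*+\Delta m^2_{31}U_{\mu3}U_{\tau3}^*$ we get

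$$|(MM^\dagger)_{\mu\tau}|\ge|\Delta m_{31}^2|\,c_{13}^2s_{23}c_{23}-\tfrac12\Delta m_{21}^2>1050 .$$

The same entry equals $M_{e\mu}M_{e\tau}^*+M_{\mu\mu}M_{\mu\tau}^*+M_{\mu\tau}M_{\tau\tau}^*$. Therefore $|M_{e\mu}|+2p>17.5$.

The first bound in Eq. (8) gives $p|M_{e\mu}|\le9$, so $p(17.5-2p)\le9$. For $p\le8$ this requires $p<0.55$, and then $|M_{e\mu}|>16.4$. The last bound in Eq. (8) now gives $|M_{\tau\tau}|<0.01$.

The $\tau$ row of $MU^*=U\,\mathrm{diag}(m_i)$ reads

$$m_iU_{\tau i}=M_{e\tau}U_{ei}^*+z_i,\qquad\sum_i|z_i|^2=p^2+|M_{\tau\tau}|^2<0.56^2 .$$

Eliminating $M_{e\tau}$ between $i=1$ and $i=2$ yields

$$|m_2U_{\tau2}U_{e1}^*-m_1U_{\tau1}U_{e2}^*|=|z_2U_{e1}^*-z_1U_{e2}^*|<0.56 .\tag{13}$$

On the other hand, $|U_{\tau2}|\ge c_{12}s_{23}-s_{12}c_{23}s_{13}$ and $|U_{\tau1}|\le s_{12}s_{23}+c_{12}c_{23}s_{13}$. Since $m_1<m_2$, the left side of Eq. (13) is at least

$$m_2c_{13}\left(s_{23}\cos2\theta_{12}-c_{23}s_{13}\sin2\theta_{12}\right)>8.3\times0.078>0.64 .$$

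This is a contradiction, so $|M_{\mu\tau}|>8$ meV. Inserting this into Eq. (8) gives our main result: **for $\epsilon\le0.049$, every one-loop mass matrix of the model that satisfies Eq. (12) obeys**

$$|M_{e\mu}|<450\,\bar\epsilon^{\,2}\ \text{meV},\qquad|M_{ee}|<3400\,\bar\epsilon^{\,4}\ \text{meV}.\tag{14}$$

No hierarchy among the $h_\alpha$ or the dark masses has been assumed. Sec. III A shows that such points exist and sharpens the coefficients.

**Higher loops.** Two phase rotations constrain every order of perturbation theory.

The first rotates $L_\alpha$ and $\ell_{\alpha R}$ of a single flavor and is broken only by $h_\alpha$. Thus $M_{\alpha\beta}$ equals $h_\alpha h_\beta$ times a series in which the $h_\gamma$ enter only as $|h_\gamma|^2$.

The second multiplies $L_\alpha$, $\ell_{\alpha R}$ and $N_{R\alpha}$ by $e^{ix_\alpha\varphi}$ and leaves $S$ fixed. It preserves the vacuum and is broken only by $y_a$ and $y_b$, each by one unit. Every term of $M_{\alpha\beta}$ therefore contains at least $|x_\alpha+x_\beta|$ of these couplings or their conjugates, and any further ones come in pairs.

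The field redefinitions that normalize the kinetic terms and rediagonalize the charged leptons are covariant under both rotations. Scaling $y_a$ and $y_b$ together, we obtain to all orders

$$M_{\alpha\beta}=h_\alpha h_\beta\,\epsilon^{|x_\alpha+x_\beta|}\,k_{\alpha\beta},\tag{15}$$

where $k_{\alpha\beta}$ is a series in $\epsilon^2$ and in the number of loops. The series $k_{\mu\mu}$ and $k_{e\tau}$ begin with the nonzero terms $M_0f_0$ and $M_Df_D$. Hence

$$\frac{M_{e\mu}M_{\mu\tau}}{M_{e\tau}M_{\mu\mu}}=\epsilon^2\frac{k_{e\mu}k_{\mu\tau}}{k_{e\tau}k_{\mu\mu}},\qquad
\frac{M_{ee}M_{\mu\tau}^2}{M_{e\tau}^2M_{\mu\mu}}=\epsilon^4\frac{k_{ee}k_{\mu\tau}^2}{k_{e\tau}^2k_{\mu\mu}},\tag{16}$$

and likewise with $e\leftrightarrow\tau$. Higher loops can change the coefficients in Eq. (8), but they cannot lower the powers of $\epsilon$.

**Other groups.** Permuting the flavors gives Table II, which contains all six textures of Ref. [12]. The ranges (12) are symmetric under $s_{23}\leftrightarrow c_{23}$. The proof of Eq. (14) therefore also holds for $L_e-L_\mu$, with $\mu\leftrightarrow\tau$.

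| Group | Two-zero limits of Eq. (8) | Status |
|---|---|---|
| $U(1)_{L_e-L_\tau}$ | $A_1$ or $D_2$ | data force $A_1$ |
| $U(1)_{L_e-L_\mu}$ | $A_2$ or $D_1$ | data force $A_2$ |
| $U(1)_{L_\mu-L_\tau}$ | $B_3$ or $B_4$ | excluded by CMB+BAO [4] |

*Table II. Textures obtained for weak breaking.*

**Minimality.** For texture $A_1$, the $e$ row of $MU^*=U\,\mathrm{diag}(m_i)$ gives

$$m_iU_{ei}=M_{e\tau}U_{\tau i}^* .\tag{17}$$

No element of $U$ vanishes in the ranges (12). So $M_{e\tau}\ne0$, and all three masses are nonzero. The same holds for $A_2$.

Consider any scotogenic model with $n_N$ singlet Weyl fermions and $n_\eta$ inert doublets. Its one-loop mass matrix has the form $YCY^T$, where the $3\times n_Nn_\eta$ matrix $Y$ lists all Yukawa couplings. Rank three requires $n_Nn_\eta\ge3$. The number of real degrees of freedom, $2n_N+4n_\eta$, is then at least 10, with equality only for $(n_N,n_\eta)=(3,1)$.

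One more complex scalar is needed. The Higgs doublet alone leaves a combination of $X$ and hypercharge unbroken, and the nonzero entries of $A_1$ or $A_2$ would force all neutrino charges under it to vanish. Our 12 new matter degrees of freedom are therefore the minimum. Ref. [12] uses 16, or 18 with the mediator of its dimension-five operator.

## III. Phenomenology

### A. Neutrino Mixing

The low-energy predictions are those of texture $A_1$. They are normal ordering, $\sum m_i=65$–$68$ meV and $0.6\lesssim\delta/\pi\lesssim1.4$ [4]. This mass sum satisfies the CMB+BAO limit used in Ref. [4]. It lies slightly above the tighter $\Lambda$CDM limit of 64 meV from DESI DR2 [18], as it does in every $A$-type model.

For comparison with Ref. [12] we keep its benchmark,

$$(M_{e\tau},M_{\mu\mu},M_{\mu\tau},M_{\tau\tau})=(11.0,\ 29.3,\ 21.9,\ 25.6)\ \text{meV},\tag{18}$$

which lies within the ranges (12). For these entries Eq. (8) becomes

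$$|M_{e\mu}|\le15\,\bar\epsilon^{\,2}\ \text{meV},\qquad|M_{ee}|\le7.4\,\bar\epsilon^{\,4}\ \text{meV}.\tag{19}$$

We now show that the four nonzero entries can always be fitted. The $n=1$ and $n=2$ terms of Eq. (9) give

$$\begin{aligned}\mathcal K_{\mu\tau}&=G_0G_D\,(ta-M_0M_Db^*),\\
\mathcal K_{\tau\tau}&=G_0G_D^2\left[M_0M_D^2b^{*2}-t\,(M_0a^2+2M_Dab^*)\right].\end{aligned}\tag{20}$$

The tree-level seesaw corresponds to $t=0$. There Eq. (20) implies $M_{\mu\mu}M_{\tau\tau}/M_{\mu\tau}^2=1$, whereas Eq. (18) has 1.56. The loop integral removes this constraint.

For $M_0\ne M_D$, define $\xi$ and $\zeta$ by

$$a=M_0\xi-M_D\zeta,\qquad b^*=M_0\zeta-M_D\xi .\tag{21}$$

To first order, the $N_0$ column of $V$ is $(\zeta^*,1,\xi)$. Put $g=\langle G_D^2\rangle=-f'(M_D^2)$. Partial fractions in Eq. (20) give, at leading order in $\epsilon$,

$$\begin{aligned}
M_{\mu\mu}&=h_\mu^2M_0f_0,\qquad M_{e\tau}=h_eh_\tau M_Df_D,\\
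M_{\mu\tau}&=h_\mu h_\tau\,(M_0f_0\,\xi-M_Df_D\,\zeta),\\
M_{\tau\tau}&=h_\tau^2\left[M_0\xi^2(f_0-f_D)+M_D^2\,g\,(M_0\xi^2+M_0\zeta^2-2M_D\xi\zeta)\right].
\end{aligned}\tag{22}$$

Let $\rho=h_\tau\xi/h_\mu$. This is the ratio of the couplings of $N_0$ to $L_\tau$ and to $L_\mu$. Let also $r_1=M_{\mu\tau}/M_{\mu\mu}$ and $r_2=M_{\tau\tau}/M_{\mu\mu}$. The second line of Eq. (22) gives

$$\zeta=\frac{h_\mu}{h_\tau}\frac{M_0f_0}{M_Df_D}(\rho-r_1).\tag{23}$$

The third line then becomes

$$c_1\rho^2-2c_2\,\rho(\rho-r_1)+c_3(\rho-r_1)^2=r_2,\tag{24}$$

$$c_1=1-\frac{f_D-M_D^2g}{f_0},\qquad c_2=\frac{M_D^2g}{f_D},\qquad c_3=\frac{M_0^2f_0g}{f_D^2}.$$

The coefficients $c_i$ depend only on the dark masses.

Eq. (24) always has a root. For $r_1\neq0$, its left side is independent of $\rho$ only if $c_1=c_2=c_3$. But that side is the quadratic form $K_{\tau\tau}(a,b^*)$ after an invertible linear change of variables. By Eq. (20), the coefficients of $a^2$ and $b^{*2}$ in this form have opposite signs. The form is thus nondegenerate, so $c_2^2\ne c_1c_3$.

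Given the dark masses and $h_\tau$, the first line of Eq. (22) fixes $h_\mu$ and $h_e$. Eqs. (24), (23) and (21) then fix $a$ and $b$, with at most a twofold ambiguity. Both are proportional to $h_\mu/h_\tau$. Every viable $A_1$ matrix is therefore reproduced, up to corrections of order $\epsilon^2$, and the data require

$$h_e:h_\mu:h_\tau\sim\epsilon^2:\epsilon:1 .\tag{25}$$

This pattern has a symmetry interpretation [15]. Assign lepton numbers $(-1,0,1)$ to $(N_{Re},N_{R\mu},N_{R\tau})$ and zero to the scalars. Then $h_\tau$, $M_0$, $M_D$ and $\lambda$ conserve lepton number. The couplings $h_\mu$, $y_a$ and $y_b$ violate it by one unit, and $h_e$ by two.

For a small scalar splitting around a common mass $m_0$, Eq. (2) reduces to

$$f(x)=\frac{\lambda v^2}{32\pi^2m_0^2}\,\phi\!\left(\frac{x}{m_0^2}\right),\qquad\phi(y)=\frac{1-y+y\ln y}{(1-y)^2}.$$

As an example take $(M_D,m_0,M_0)=(300,600,1200)$ GeV. Then $(c_1,c_2,c_3)=(-1.048,\,0.192,\,1.214)$, and one root of Eq. (24) is $\rho=-0.13$. The entries (18) follow from

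$$\begin{gathered}(h_e,h_\mu,h_\tau)=(4.7\times10^{-7},\ 8\times10^{-4},\ 0.8),\qquad\lambda=2.5\times10^{-4},\\ a=0.259\ \text{GeV},\qquad b=-1.62\ \text{GeV}.\end{gathered}\tag{26}$$

Here $\epsilon=2.7\times10^{-3}$. Eq. (19) gives $|M_{e\mu}|<2\times10^{-4}$ meV and $|M_{ee}|<10^{-9}$ meV at one loop. For comparison, Eq. (5) gives $|M_{ee}|\approx0.9$ meV at the DM point of Ref. [12].

### B. Lepton Flavor Violation

The two rotations behind Eq. (15) also restrict charged-lepton transitions. To all orders, the amplitude for $\ell_\beta\to\ell_\alpha$ carries the factor $h_\alpha h_\beta^*\,\epsilon^{|x_\alpha-x_\beta|}$. By Eq. (25), the $\tau\to\mu$ amplitudes are of order $|h_\tau|^2\epsilon^2$. The $\mu\to e$ and $\tau\to e$ amplitudes are of order $|h_\tau|^2\epsilon^4$.

At one loop, with $m_+$ the mass of $\eta^\pm$, one has [19]

$$\frac{\text{BR}(\ell_\beta\to\ell_\alpha\gamma)}{\text{BR}(\ell_\beta\to\ell_\alpha\nu\bar\nu)}=\frac{3\alpha_{\rm em}}{64\pi G_F^2m_+^4}\,|\mathcal A_{\alpha\beta}|^2,\qquad\mathcal A_{\alpha\beta}=h_\alpha h_\beta^*\sum_kV_{\alpha k}V_{\beta k}^*F_k .\tag{27}$$

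The dipole loop function $F_k=F(M_k^2/m_+^2)$ lies between 0 and $1/6$. To first order in $\epsilon$,

$$|\mathcal A_{\mu\tau}|=|h_\mu^2\rho\,(F_0-F_D)|,\qquad|\mathcal A_{e\mu}|=|h_eh_\mu\zeta\,(F_0-F_D)|.\tag{28}$$

At the point (26), with $m_+\simeq m_0$, this gives $\text{BR}(\tau\to\mu\gamma)<10^{-21}$ and $\text{BR}(\mu\to e\gamma)<10^{-31}$. The Yukawa contribution to the muon magnetic moment, which is the strongest low-energy constraint in Ref. [12], is proportional to $|h_\mu|^2$ and negligible here.

### C. Dark Matter

The texture does not restrict the ordering of the dark masses. The DM candidate may therefore be $\eta^0$, $N_0$ or $D$. Scalar DM behaves as in the inert doublet model. The state $N_0$ has small couplings, so its thermal production calls for $M_0\simeq m_0$, where coannihilation or conversion-driven freeze-out operates [20]. The remarks below on $D$ are leading-order estimates.

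The fermion $D$ is pseudo-Dirac. Comparing the double pole of $\mathcal K_{\tau\tau}$ at $t=-M_D^2$ with $\sum_kV_{\tau k}^2M_k/(t+M_k^2)$ gives its mass splitting,

$$\Delta M=|M_0(\xi^2+\zeta^2)-2M_D\xi\zeta| .\tag{29}$$

This is fixed by the neutrino fit and equals 2.2 MeV at the point (26). It is far below the freeze-out temperature, so $D$ annihilates as a Dirac fermion into $\tau^+\tau^-$ and $\nu_\tau\bar\nu_\tau$. Summing both channels, the effective $s$-wave cross section is [21]

$$\tfrac12\sigma v_{\rm rel}=\frac{|h_\tau|^4M_D^2}{32\pi(M_D^2+m_0^2)^2}.\tag{30}$$

At the point (26) this is $2.1\times10^{-26}\ \text{cm}^3/\text{s}$, close to the thermal value $2.2\times10^{-26}\ \text{cm}^3/\text{s}$ [22]. For $v_S=10$ TeV, $Z'$ exchange is a small correction.

The heavier component of $D$ can decay radiatively into the lighter one. Dipole and vector interactions connect the two components. The corresponding scattering is kinematically closed in direct searches, because $\Delta M$ exceeds the available kinetic energy of about 0.3 MeV.

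### D. Collider Signature

If $M_D<m_+$, the dominant leptonic decay of the charged scalar is $\eta^\pm\to\tau^\pm D$. The signal is then a $\tau$ pair with missing energy.

The spectrum $M_0<m_+<M_D$ tests the neutrino data directly. Neglecting lepton masses,

$$\Gamma(\eta^\pm\to\ell^\pm N_0)=\frac{m_+}{16\pi}|h_\ell V_{\ell0}|^2\left(1-\frac{M_0^2}{m_+^2}\right)^2,$$

and therefore

$$\frac{\Gamma(\eta^\pm\to\tau^\pm N_0)}{\Gamma(\eta^\pm\to\mu^\pm N_0)}=|\rho|^2,\qquad\frac{\Gamma(\eta^\pm\to e^\pm N_0)}{\Gamma(\eta^\pm\to\mu^\pm N_0)}=\mathcal O(\epsilon^4).\tag{31}$$

Here $\rho$ solves Eq. (24), so the first ratio depends only on the dark masses and the neutrino mass matrix. No equality among couplings is assumed.

Table III gives this ratio for $M_0\simeq m_0$ and the entries (18). In each case the two roots are complex conjugates, and the prediction is unique:

$$|\rho|^2=\frac{c_3r_1^2-r_2}{c_1-2c_2+c_3}.$$

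| $M_D/m_0$ | $c_1$ | $c_2$ | $c_3$ | $\Gamma_\tau/\Gamma_\mu$ |
|---|---|---|---|---|
| 5 | 0.933 | 0.658 | 0.134 | 3.2 |
| 10 | 0.981 | 0.746 | 0.101 | 2.0 |
| 100 | 1.000 | 0.878 | 0.053 | 1.2 |

*Table III. Ratio of the leptonic widths of $\eta^\pm$.*

The $Z'$ has mass $g'v_S$. Apart from kinetic mixing, it does not couple to quarks or muons. Its widths into $e^+e^-$, $\mu^+\mu^-$, $\tau^+\tau^-$ and neutrinos are in the ratio $1:0:1:1$. In the $A_2$ model, $\mu$ and $\tau$ exchange roles in the $Z'$ couplings and in Eq. (31).

## IV. Conclusion

We have derived the textures $A_1$ and $A_2$ from a renormalizable scotogenic model with one inert doublet and one Higgs singlet. For $U(1)_{L_e-L_\tau}$ the results are as follows.

- For $\epsilon\le0.049$ the neutrino data force texture $A_1$. The one-loop deviations obey Eqs. (8) and (14) for all masses and Yukawa couplings.
- The scalings $M_{e\mu}=\mathcal O(\epsilon^2)$ and $M_{ee}=\mathcal O(\epsilon^4)$ hold to all loop orders.
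- No one-loop scotogenic model of singlet fermions and inert doublets with a gauged flavor $U(1)$ can give these textures with fewer degrees of freedom.
- Every viable $A_1$ matrix can be fitted for $M_0\neq M_D$. Eq. (24) then predicts the ratio of the $\tau N_0$ and $\mu N_0$ widths of $\eta^\pm$.
- Charged-lepton flavor violation is suppressed to all orders, even when $h_\tau$ is large enough for thermal DM.

The dark $Z_2$ is imposed, as in the earlier models, and the smallness of $\epsilon$ is technically natural but not explained. The weakly broken model would be ruled out by an inverted ordering, or by light-neutrino-mediated neutrinoless double beta decay at planned sensitivities.
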